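\documentclass[prl,reprint]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\kket}[1]{|#1\rangle\!\rangle}
\begin{document}

\title{Optimal weak value amplification with noisy entangled ancillas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
With $n$ noiseless entangled ancillas, a given large weak value $A_w$ can be
postselected with a probability that grows as $n^2$. We find the law that
replaces this one when each ancilla passes through an arbitrary
finite-dimensional channel, allowing any entanglement, error correction and
adaptive control. For $|A_w|\gg n$ there are exactly three possibilities. The
optimal probability is asymptotic to $n^2b^2/|A_w|^2$, or it is asymptotic to
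$nv/|A_w|^2$, or it is zero. The constants $b$ and $v$ are values of
single-ancilla semidefinite programs. We also determine what fraction of the
optimal quantum Fisher information of a noisy channel can survive a
postselection of vanishing probability. This fraction is zero for dephasing
and depolarizing noise. It is one for erasure, for amplitude damping and for
every extreme channel, even when Heisenberg scaling is impossible.
\end{abstract}

\maketitle

A meter that is weakly coupled to a pre- and postselected ancilla responds to
the weak value of an ancilla observable, and this value can lie far outside
the spectrum \cite{AAV,review}. Large weak values require rare
postselections, which cannot add Fisher information \cite{Combes}. They can,
however, gather the available information into a few events. This helps when
detectors saturate or suffer from technical noise \cite{Jordan,Harris}.

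Pang, Dressel and Brun showed that entangling $n$ ancillas makes the
postselection probability at a fixed weak value quadratic in $n$, with almost
no loss of Fisher information \cite{PDB}. Their analysis assumes pure states
and unitary evolution. Later work added readout errors \cite{PB} and found
exactly lossless filters for pure states \cite{Arvidsson,Jenne,Yang1}. Less is
known under decoherence. Losses have been computed for particular noise models
\cite{Knee,Salvati}, and a class of ``quasi-pure'' mixed states can be
filtered without loss \cite{Yang2}. These results do not optimize over
protocols with many noisy ancillas. In the absence of postselection, that
optimization was solved by Zhou and Jiang \cite{ZJ}, who showed that the
bounds of Refs.~\cite{FI,Escher,DKG,DM} are asymptotically attainable.

In this Letter we solve the optimization for rare postselection, with matching
upper and lower bounds. Noise channels fall into three classes. In the first,
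error correction restores the quadratic law. In the second, arbitrarily large
weak values remain available, with a probability linear in $n$ whose
coefficient we find exactly. In the third, the attainable weak values form a
bounded set, which we find for every $n$. The same classification gives the
Fisher information that survives a rare filter of any kind.

The protocol for the first class combines the code of Ref.~\cite{ZJ} with the
postselection of Ref.~\cite{PDB}. The second class, which contains loss and
spontaneous emission, needs both a different bound and a different family of
entangled states. Complete derivations are given in the appendices.

\emph{Weak value amplification with noise}.--- Let $F$ be a bounded meter
observable and $g$ a small coupling. When $F$ takes the value $f$, an ancilla
and its own fresh environment evolve by an isometry that depends smoothly on
$x=gf$,
\begin{equation}
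V(x)=\sum_{j}K_j(x)\otimes\ket{j}=V-ixW+O(x^2).
\label{eq:model}
\end{equation}
The ancilla and environment are finite dimensional, and the Kraus operators
$K_j=K_j(0)$ are taken to be linearly independent. The operator
$a=V^\dagger W$ is Hermitian, with extreme eigenvalues $\lambda_{\min}$ and
$\lambda_{\max}$. If the noise follows a coupling $\exp(-ig\,a\otimes F)$,
then $W=Va$. Equation~\eqref{eq:model} also covers noise that acts before or
during the coupling.

A \emph{protocol} couples $n$ ancillas to the meter. It may use a noiseless
memory and perform any operation on the ancillas and memory between couplings.
It does not otherwise act on the meter or the environments. We call it
\emph{parallel} if it only prepares an initial state and postselects at the
end. After the controls are purified, the accessible systems $S$ and the $n$
environments finish in a state $\ket{\Psi}-ix\ket{\Xi}+O(x^2)$. A
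postselection is an operator $0\le M\le1$ on $S$, for which
\begin{equation}
P_s=\bra{\Psi}M\ket{\Psi},\qquad
A_w=\frac{\bra{\Psi}M\ket{\Xi}}{P_s}.
\label{eq:weak}
\end{equation}
The $(f,f')$ element of the meter state is multiplied by
$P_s[1-ig(fA_w-f'A_w^*)]+O(g^2)$. Thus $A_w$ controls the linear response
exactly as an ordinary weak value does.

Our results involve two constants. For a \emph{complex} matrix $h$ acting on
one environment, put $D_h=W-hV$. Define, in the operator norm,
\begin{equation}
b=\min_h\|V^\dagger D_h\|
 =\min_h\Big\|a-\sum_{ij}h_{ij}K_i^\dagger K_j\Big\| .
\label{eq:b}
\end{equation}
Call $h$ \emph{admissible} if $V^\dagger D_h=0$. When $b=0$, define
\begin{equation}
v=\min_{h\ \mathrm{admissible}}\|D_h\|^2 .
\label{eq:v}
\end{equation}
Both are semidefinite programs. Restricting Eq.~\eqref{eq:v} to Hermitian $h$
gives a constant $v_{\rm H}\ge v$. The constants $b$ and $v_{\rm H}$ are
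familiar from channel estimation \cite{FI,DKG,ZJ}, where a Hermitian $h$
generates a change of Kraus representation. A non-Hermitian $h$ has no such
meaning, but we will see that it is $v$ that governs rare events.

We say that the noise is in \emph{class I} if $b>0$, in \emph{class II} if
$b=0$ and $v>0$, and in \emph{class III} if $b=v=0$. Accordingly, set
\begin{equation}
\Omega_n=
\begin{cases}
n^2b^2&\text{in class I},\\
nv&\text{in class II},\\
0&\text{in class III}.
\end{cases}
\end{equation}
Class III means that $W=hV$ for some $h$, which is then unique. This is also
the condition for the right logarithmic derivative information of the channel
to be finite \cite{Hayashi}. It holds for every channel of full Kraus rank.

\emph{Postselection probability}.--- Let $P_n(w)$ be the supremum of $P_s$
over all protocols with $A_w=w$, and zero if there are none. Our main result
is that in classes I and II, for every complex sequence with
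$|w_n|/n\to\infty$,
\begin{equation}
P_n(w_n)=[1+o(1)]\,\frac{\Omega_n}{|w_n|^2}\qquad(n\to\infty).
\label{eq:main}
\end{equation}
Parallel protocols attain this value. In class III, for every $n$,
\begin{equation}
P_n(w)>0\iff \frac wn\in\{\tr\tau h:\ \tau\text{ a state}\}.
\label{eq:range}
\end{equation}
The set on the right is the numerical range of $h$. In this class no amount
of entanglement or error correction produces $|A_w|>n\|h\|$, however small a
probability one accepts.

The regime $|A_w|\gg n$ is the one studied in Ref.~\cite{PDB}. Without noise
$b=(\lambda_{\max}-\lambda_{\min})/2$, and Eq.~\eqref{eq:main} reduces to
Eqs.~(9) and (10) of that work.

The upper bounds rest on the decomposition
\begin{equation}
\ket{\Xi}=H\ket{\Psi}+\ket{\Delta},\qquad H=h_1+\dots+h_n ,
\label{eq:split}
\end{equation}
where $h_k$ is $h$ acting on the $k$th environment. The operator $H$ commutes
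with the postselection. Its contribution to $A_w$ is therefore an ordinary
conditional average, bounded by $n\|h\|$, whether or not $h$ is Hermitian.
Only $\ket{\Delta}$ can be amplified without limit, and $h$ can be chosen so
that $\|\Delta\|^2\le[1+o(1)]\Omega_n$ (Appendix~\ref{app:upper}).

To reach the bound, we must put this much of the signal into a dark port,
meaning a subspace that the noisy state does not occupy at $g=0$. In class II
we do so with states of the form
\begin{equation}
\int d^2u\,\chi(u)\,\ket{u}\otimes\kket{\rho_u^{1/2}}^{\otimes m}.
\label{eq:state}
\end{equation}
Here $\kket{\rho_u^{1/2}}$ purifies a single-ancilla state $\rho_u$, and the
register $\ket u$ belongs to the memory. The state $\rho_u$ varies along two
directions fixed by the Lagrange multiplier of Eq.~\eqref{eq:v}. With this
choice, the obstruction to darkness is a total derivative in $u$. It can be
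cancelled at a cost that does not grow with $m$ (Appendix~\ref{app:prep}).
To come within any given fraction of the optimum, it suffices to use
independent blocks of a fixed size $m$ and to accept when at least one block
passes (Appendix~\ref{app:post}).

Entanglement between ancillas can matter a great deal in class II. For
amplitude damping with survival probability $\eta$, Eq.~\eqref{eq:main}
exceeds the success probability of $n$ independent single-ancilla attempts by
a factor of at least $(1+\sqrt\eta)^2/(1-\eta)$. For one percent damping this
is nearly $400$. By contrast, one percent of phase flips is in class III and
enforces $|A_w|<5.03\,n$.

Classes II and III also differ for mildly anomalous weak values. Let $z$ lie
at distance $d>0$ from the segment $[\lambda_{\min},\lambda_{\max}]$. Then
\begin{equation}
\begin{aligned}
P_n(nz)&=\Theta(1/n)&&\text{in class II},\\
P_n(nz)&\le e^{-nd^2/(2\|h\|^2)}&&\text{in class III}.
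\end{aligned}
\label{eq:mild}
\end{equation}

\emph{Weak value scaling}.--- We can instead prescribe $P_s$ and maximize the
weak value. Ancilla eigenstates already give a real part of order $n$, so we
consider $\im A_w$, which is the part read by the qubit meter of
Ref.~\cite{PDB}. Suppose that $b=0$, let $h$ attain Eq.~\eqref{eq:v}, and put
$s=\|\im h\|$, where $\im h=(h-h^\dagger)/2i$. Every protocol obeys
\begin{equation}
|\im A_w|\le\sqrt{\frac{nv}{P_s}}+s\sqrt{2n\ln\frac1{P_s}} .
\label{eq:imbound}
\end{equation}
In class III only the second term remains, so discarding more events gains
very little. In classes I and II,
\begin{equation}
\sup|\im A_w|=[1+o(1)]\sqrt{\Omega_n/P_s}
\label{eq:scaling}
\end{equation}
as $n\to\infty$ and $P_s\to0$, at any relative rate.

\emph{Fisher information}.--- We now set $x=g$ and regard
Eq.~\eqref{eq:model} as a general channel whose parameter is to be estimated.
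A meter, if present, is counted as part of the system on which the channel
acts. After any protocol with $n$ uses we allow an arbitrary filter, that is,
a trace-nonincreasing operation. Let $I_n(P)$ be the supremum of $P_sI$
subject to $P_s\le P$, where $I$ is the quantum Fisher information of the
normalized postselected state at $g=0$.

For $P=1$ this is the usual optimum \cite{Combes}. It is known that
$I_n(1)=4n^2b^2+o(n^2)$ if $b>0$, and that $I_n(1)=4nv_{\rm H}+o(n)$ if $b=0$.
Parallel protocols attain both values \cite{ZJ,Kurdzialek}.

In Appendix~\ref{app:fisher} we show that for $b=0$ and all $n$ and $P$,
\begin{equation}
I_n(P)\le4n\left[\sqrt v+s\sqrt{2P\ln(2e/P)}\right]^2 .
\label{eq:fisherbound}
\end{equation}
We also show that in classes I and II a single postselected bit can carry the
information $[1+o(1)]4\Omega_n$. Consequently, as $n\to\infty$ and $P\to0$ at
any relative rate,
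\begin{equation}
\frac{I_n(P)}{I_n(1)}\longrightarrow
\begin{cases}
1&\text{if }b>0,\\
v/v_{\rm H}&\text{if }b=0,\ v_{\rm H}>0 .
\end{cases}
\label{eq:fraction}
\end{equation}
(If $v_{\rm H}=0$, there is no information to retain.) Thus, when Heisenberg
scaling is impossible, rare postselection is asymptotically lossless if and
only if some Hermitian $h$ attains the minimum in Eq.~\eqref{eq:v}.

This criterion holds for a large family. By Choi's theorem, a channel is an
extreme point of the set of channels exactly when the products
$K_i^\dagger K_j$ are linearly independent \cite{Choi}. There is then at most
one admissible $h$. Since $h^\dagger$ is admissible whenever $h$ is, this $h$
is Hermitian. Hence \emph{rare postselection is asymptotically lossless
whenever the channel at $g=0$ is extreme}, however the parameter is encoded.
Table~\ref{tab:examples} shows that extremality is not necessary, and that
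intermediate fractions occur.

The choice of preparation is essential here. For $b=0$, the codes of
Ref.~\cite{ZJ} approach $I_n(1)$ by turning each channel into a dephasing
channel on a logical qubit. That channel is in class III. For any fixed code
of this kind, Eq.~\eqref{eq:fisherbound} shows that a rare postselection after
recovery retains only $o(n)$ information.

\begin{table}
\caption{Qubit ancillas with $a=\sigma_z$ followed by noise. The last column
is the limit in Eq.~\eqref{eq:fraction}. The survival probability is $\eta$,
and $p_x,p_y$ are error probabilities.}
\label{tab:examples}
\begin{ruledtabular}
\begin{tabular}{lccc}
Noise&Class&$\Omega_n$&Fraction\\ \hline
None, or $\sigma_x$ errors&I&$n^2$&1\\
Erasure&II&$n\eta/(1-\eta)$&1\\
Amplitude damping&II&$4n\eta/(1-\eta)$&1\\
$\sigma_x$ and $\sigma_y$ errors&II&$n/(p_x+p_y)-n$&Eq.~\eqref{eq:pauli}\\
Dephasing, depolarizing&III&0&0
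\end{tabular}
\end{ruledtabular}
\end{table}

\emph{Conclusion}.--- We have found the optimal postselection probability, the
optimal amplification and the surviving Fisher information for rare
postselection of many noisy ancillas. All three are set by $\Omega_n$, which
takes the place of the variance in the noiseless theory. Whether noise allows
Heisenberg scaling and whether it allows lossless amplification turn out to be
different questions.

The results concern independent noise and local estimation at a known
operating point. Our optimal protocols assume ideal control and a noiseless
memory, as do those of Ref.~\cite{ZJ}. We have not determined the optimum
without such a memory, the constant in the first line of Eq.~\eqref{eq:mild},
or the full dependence of $I_n(P)$ on a fixed $P$ for general noise.

\appendix
\begin{widetext}

\section{Derivation of the upper bounds}\label{app:upper}

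We may take all controls to be isometries and include their purifying systems
in $S$, since $M$ is free to ignore them. The vector $\ket\Xi$ is a sum of $n$
terms, the $k$th obtained from $\ket\Psi$ by replacing the $k$th $V$ with $W$.
Write $W=hV+D$ with $D=D_h$. No later operation touches the $k$th environment,
so $h_k$ can be moved to the end of the circuit. This gives
Eq.~\eqref{eq:split}, where $\ket\Delta$ is the sum of the terms with $D$ in
place of $W$.

Next write $D=VV^\dagger D+(1-VV^\dagger)D$. The first part contributes $n$
vectors of norm at most $\|V^\dagger D\|$. The second contributes $n$ vectors
of norm at most $\|D\|$, and these are mutually orthogonal. Indeed, in the
inner product of the $j$th and $k$th with $j<k$, the isometries after use $k$
cancel and leave the factor $V^\dagger(1-VV^\dagger)D=0$. Therefore
\begin{equation}
\|\Delta\|\le n\|V^\dagger D\|+\sqrt n\,\|D\| .
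\label{eq:delta}
\end{equation}
For Hermitian $h$, estimates of this type are standard \cite{DM,Kurdzialek}.

Let $\omega=\tr_S\ket\Psi\bra\Psi$ be the state of the environments, and let
$\tau=\tr_S(M\ket\Psi\bra\Psi)/P_s$ be their state given success. Since
$0\le M\le1$, we have $0\le P_s\tau\le\omega$. Equations~\eqref{eq:weak} and
\eqref{eq:split} and the Cauchy--Schwarz inequality give
\begin{equation}
|A_w-\tr\tau H|=\frac{|\bra\Psi M\ket\Delta|}{P_s}
\le\frac{\|\Delta\|}{\sqrt{P_s}} .
\label{eq:master}
\end{equation}
In particular,
\begin{equation}
P_s\le\frac{\|\Delta\|^2}{(|A_w|-n\|h\|)^2}\qquad\text{if }|A_w|>n\|h\| .
\label{eq:finite}
\end{equation}
In class I, choose $h$ to attain Eq.~\eqref{eq:b}. It can be taken Hermitian,
because $a$ is Hermitian and taking Hermitian parts does not increase the
norm. In class II, choose $h$ to attain Eq.~\eqref{eq:v}. A minimizer exists
because $h\mapsto hV$ is injective. Equations~\eqref{eq:delta} and
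\eqref{eq:finite} now give the upper bound in Eq.~\eqref{eq:main}. In class I,
$\tr\tau H$ is real, so Eq.~\eqref{eq:master} also gives the upper bound in
Eq.~\eqref{eq:scaling}.

In class III we have $\Delta=0$. Hence $A_w=n\tr\bar\tau h$, where $\bar\tau$
is the average of the $n$ marginals of $\tau$. Conversely, let an ancilla be
maximally entangled with the memory. Its environment then has a positive
definite state, proportional to the Gram matrix of the $K_j$. By the Schmidt
decomposition, a postselection on $S$ can steer this environment to any
desired state with positive probability. Doing so for all $n$ ancillas proves
Eq.~\eqref{eq:range}.

We now bound $\tr\tau H$ more sharply. Let $y$ be a Hermitian operator on one
environment with $V^\dagger yV\le\mu$, where $\mu$ is a real number, and put
$Y=\sum_ky_k$. Hoeffding's lemma \cite{Hoeffding} states that a random
variable $X\in[-r,r]$ satisfies
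$\mathbb E e^{tX}\le\exp(t\,\mathbb EX+t^2r^2/2)$. Applied to a measurement of
$y$ for each input state, it gives
$V^\dagger e^{ty}V\le\exp(t\mu+t^2\|y\|^2/2)$ for $t\ge0$. Use this operator
inequality on the last coupling, then on the preceding one, and so on. The
intervening isometries cancel at each step, and we obtain
\begin{equation}
\tr\omega e^{tY}\le\exp\left(nt\mu+nt^2\|y\|^2/2\right).
\label{eq:mgf}
\end{equation}
By Jensen's inequality,
$e^{t\tr\tau Y}\le\tr\tau e^{tY}\le\tr\omega e^{tY}/P_s$. Optimizing over $t$
yields
\begin{equation}
\tr\tau Y\le n\mu+\|y\|\sqrt{2n\ln(1/P_s)} .
\label{eq:tail}
\end{equation}

If $h$ is admissible, then $V^\dagger hV=a$ is Hermitian, so
$V^\dagger(\im h)V=0$. Taking $y=\pm\im h$ and $\mu=0$ in Eq.~\eqref{eq:tail}
proves Eq.~\eqref{eq:imbound}. Since $P_s\ln(1/P_s)\to0$, this gives the upper
bound in Eq.~\eqref{eq:scaling} for class II.

Finally, take $y$ to be the Hermitian part of $e^{-i\theta}h$. We can then use
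$\mu=\max(\lambda_{\min}\cos\theta,\lambda_{\max}\cos\theta)$, which is the
support function of the segment $[\lambda_{\min},\lambda_{\max}]$. For
$A_w=nz$, choose $\theta$ so that $\re(e^{-i\theta}z)-\mu=d$.
Equations~\eqref{eq:master} and \eqref{eq:tail} give
\begin{equation}
nd\le\sqrt{nv/P_s}+\|h\|\sqrt{2n\ln(1/P_s)} .
\end{equation}
Using $2\ln(1/P_s)\le1/P_s$ in class II, and $v=0$ in class III, we obtain
both upper bounds in Eq.~\eqref{eq:mild}.

\section{Derivation of the optimal preparations}\label{app:prep}

For a given preparation, call a unit vector $\ket\Theta$ \emph{dark} if
\begin{equation}
\ket\Theta=T\ket\Psi\ \text{ for an operator $T$ on $S$},
\qquad\tr_S\ket\Theta\bra\Psi=0 .
\label{eq:dark}
\end{equation}
Its \emph{amplitude} is $\xi=\langle\Theta|\Xi\rangle$. The second condition
implies $\bra\Theta H\ket\Psi=0$, so $\xi=\langle\Theta|\Delta\rangle$ for
every $h$. We construct parallel preparations that have dark vectors of
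asymptotically maximal amplitude.

For an operator $X$ defined on the ancilla input, write
$\kket X=\sum_iX\ket i\otimes\ket i$, with the second factor in the memory.
The inner product of $\kket X$ with $\kket{X'}$ is $\tr X^\dagger X'$. Let
$\tr_B$ be the trace over the ancilla output. Tracing the output and memory
out of the outer product of $\kket X$ and $\kket{X'}$ leaves
$\tr_B(XX'^\dagger)$. The map $\Gamma(C)=\tr_B(VCV^\dagger)$ is the channel to
the environment, and its adjoint is $h\mapsto V^\dagger hV$.

\subsection{Class I}

We use the code of Ref.~\cite{ZJ}. By duality of the operator and trace norms,
there is an operator $C$ with $\|C\|_1=1$, $\tr Ca=b$ and
$\tr(CV^\dagger hV)=0$ for all $h$. Passing to its Hermitian part, we may take
$C$ Hermitian. The choice $h=1$ shows that $\tr C=0$. Thus
$C=(\rho_+-\rho_-)/2$ for two states with $\Gamma(\rho_+)=\Gamma(\rho_-)$.
Prepare
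\begin{equation}
\frac1{\sqrt2}\left(\ket0\kket{\rho_+^{1/2}}^{\otimes n}
+\ket1\kket{\rho_-^{1/2}}^{\otimes n}\right),
\end{equation}
and let $T$ be $\sigma_z$ on the first qubit, which belongs to the memory.
Then
$\tr_S\ket\Theta\bra\Psi=[\Gamma(\rho_+)^{\otimes n}-\Gamma(\rho_-)^{\otimes n}]/2=0$.
So $\ket\Theta$ is dark, with $\|T\|=1$ and $\xi=n\tr Ca=nb$.

\subsection{Class II}

We show that for every $v'<v$ there are a number $m$ and a parallel
preparation of $m$ ancillas that has a dark vector with
\begin{equation}
|\xi|^2\ge mv' .
\label{eq:block}
\end{equation}

For a state $\rho$, let $v(\rho)$ be the infimum of $\tr\rho D_h^\dagger D_h$
over admissible $h$. This trace is linear in $\rho$ and convex in $h$, and the
states form a compact convex set. The minimax theorem \cite{Sion} therefore
gives $v=\max_\rho v(\rho)$. The function $v(\rho)$ is concave and
nonnegative, so mixing a maximizer with a small amount of the maximally mixed
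state lowers it by an arbitrarily small fraction. Fix a positive definite
$\rho$ and a number $0<\nu<1$ with $(1-\nu)v(\rho)>\max(v',0)$.

Because $\rho$ is positive definite, some admissible $h$ attains $v(\rho)$.
Write $D=D_h$. Minimality means that $D\rho^{1/2}$ is orthogonal to
$\kappa V\rho^{1/2}$ for every complex matrix $\kappa$ with
$V^\dagger\kappa V=0$. Equivalently,
$\tr[\kappa^\dagger\tr_B(D\rho V^\dagger)]=0$ for every $\kappa$ in the kernel
of the adjoint of $\Gamma$. Hence there is a complex matrix $C$ with
\begin{equation}
\tr_B(D\rho V^\dagger)=\Gamma(C).
\label{eq:multiplier}
\end{equation}
Taking the trace gives $\tr C=\tr(V^\dagger D\rho)=0$. We can therefore write
$C=C_1+iC_2$ with $C_1,C_2$ Hermitian and traceless.

For $u\in[-\delta,\delta]^2$ define
\begin{equation}
\rho_u=\rho+u_1C_1+u_2C_2,\qquad
\chi(u)=\frac1\delta\cos\frac{\pi u_1}{2\delta}\cos\frac{\pi u_2}{2\delta},
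\qquad
\partial=\frac{\partial}{\partial u_1}+i\frac{\partial}{\partial u_2},
\end{equation}
with $\delta>0$ so small that $\rho_u\ge(1-\nu)\rho$ on the whole square. Then
$\partial\rho_u=C$, $\int\chi^2=1$ and
$4\int|\partial\chi|^2=2\pi^2/\delta^2$. Prepare the state in
Eq.~\eqref{eq:state}, and introduce the single-ancilla vectors
\begin{equation}
\ket{\psi_u}=\kket{V\rho_u^{1/2}},\qquad
\ket{d_u}=\kket{D\rho_u^{1/2}},\qquad
\ket{t_u}=\kket{D\rho\,\rho_u^{-1/2}} .
\end{equation}
Since $V^\dagger D=0$, both $\ket{d_u}$ and $\ket{t_u}$ are orthogonal to the
unit vector $\ket{\psi_u}$. Moreover,
\begin{equation}
\langle t_u|d_u\rangle=v(\rho),\qquad
\|t_u\|^2=\tr(D\rho\rho_u^{-1}\rho D^\dagger)\le\frac{v(\rho)}{1-\nu},\qquad
\tr_S\ket{t_u}\bra{\psi_u}=\Gamma(C)=\partial\,\Gamma(\rho_u).
\label{eq:three}
\end{equation}
The last relation is Eq.~\eqref{eq:multiplier}.

Let $\ket{t_u^{(k)}}$ denote $\ket{\psi_u}^{\otimes m}$ with its $k$th factor
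replaced by $\ket{t_u}$, and define $\ket{d_u^{(k)}}$ in the same way. The
preparation gives
\begin{equation}
\ket\Psi=\int d^2u\,\chi\,\ket u\ket{\psi_u}^{\otimes m},\qquad
\ket\Delta=\int d^2u\,\chi\,\ket u\sum_k\ket{d_u^{(k)}} .
\end{equation}
Our unnormalized dark vector is
\begin{equation}
\ket{\widetilde\Theta}=\int d^2u\,\ket u
\left[\chi\sum_k\ket{t_u^{(k)}}+2(\partial\chi)\ket{\psi_u}^{\otimes m}\right].
\end{equation}
All these vectors involve only finitely many square-integrable functions of
$u$. We take their span as the register, which is thus finite dimensional.

By Eq.~\eqref{eq:three} and the product rule,
\begin{equation}
\tr_S\ket{\widetilde\Theta}\bra\Psi
=\int d^2u\;\partial\!\left[\chi(u)^2\,\Gamma(\rho_u)^{\otimes m}\right]=0 ,
\end{equation}
because $\chi$ vanishes on the boundary. This integration by parts is modeled
on the proof of the van Trees inequality \cite{Gill}. Each $\Gamma(\rho_u)$ is
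positive definite, being the Gram matrix of the independent operators
$K_j\rho_u^{1/2}$. So $\ket\Psi$ has full Schmidt rank on the environments,
and every vector has the form $T\ket\Psi$. Both conditions in
Eq.~\eqref{eq:dark} hold.

Orthogonality to $\ket{\psi_u}$ removes all cross terms, leaving
$\langle\widetilde\Theta|\Delta\rangle=mv(\rho)$ and
$\|\widetilde\Theta\|^2\le mv(\rho)/(1-\nu)+2\pi^2/\delta^2$. After
normalization,
\begin{equation}
|\xi|^2\ge\frac{m^2v(\rho)^2}{mv(\rho)/(1-\nu)+2\pi^2/\delta^2}.
\end{equation}
This exceeds $mv'$ for large $m$, which proves Eq.~\eqref{eq:block}.

\section{Derivation of the optimal postselection}\label{app:post}

Let $\ket\Theta=T\ket\Psi$ be dark. Let $\Pi$ project onto the support of the
reduced state of $\ket\Psi$ on $S$, and put $Q=1-\Pi$. In a Schmidt basis of
$\ket\Psi$, the condition $\tr_S\ket\Theta\bra\Psi=0$ reads $\Pi\ket\Theta=0$.
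We may therefore replace $T$ by $QT\Pi$, which does not increase its norm. As
in Refs.~\cite{Jenne,Yang2}, we transmit the kernel of the unperturbed state.
Here we also mix in a small reference amplitude along $\ket\Theta$. For
complex $\epsilon\ne0$ define
\begin{equation}
L=Q+\epsilon T,\qquad M_\epsilon=\frac{L^\dagger L}{1+|\epsilon|^2\|T\|^2}.
\end{equation}
Since $LL^\dagger=Q+|\epsilon|^2TT^\dagger$, we have $0\le M_\epsilon\le1$.
From $L\ket\Psi=\epsilon\ket\Theta$, the success probability and weak value
are exactly
\begin{equation}
p=\frac{|\epsilon|^2}{1+|\epsilon|^2\|T\|^2},\qquad
w_\epsilon=\frac\xi\epsilon+\zeta,\qquad\zeta=\bra\Theta T\ket\Xi .
\label{eq:port}
\end{equation}

In class I, $\xi=nb$, $\|T\|\le1$ and $|\zeta|\le n\|W\|$. The choice
$\epsilon=nb/(w_n-\zeta)$ gives $A_w=w_n$ and proves Eq.~\eqref{eq:main}. If
$P_s$ is prescribed instead, it fixes $|\epsilon|$. Choosing the phase to make
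$\xi/\epsilon$ imaginary then proves Eq.~\eqref{eq:scaling}.

In class II, $\|T\|$ may grow quickly with the number of entangled ancillas.
We avoid this difficulty by fixing $0<v'<v$ and a block that satisfies
Eq.~\eqref{eq:block}. Then $m$, $\xi$, $\zeta$ and $T$ do not depend on $n$.
Prepare $\ell=\lfloor n/m\rfloor$ independent blocks, with any leftover
ancillas in a fixed state, and use $M=1-(1-M_\epsilon)^{\otimes\ell}$.

Let $\bar a$ and $\bar A$ be the values of $\langle\Psi|\Xi\rangle$ for one
block and for all $n$ ancillas. Neither depends on $\epsilon$, and
$\bar A\in[n\lambda_{\min},n\lambda_{\max}]$. The product structure gives
$\bra\Psi(1-M)\ket\Xi=(1-p)^\ell\bar A-\ell p(1-p)^{\ell-1}(w_\epsilon-\bar a)$.
Hence
\begin{equation}
P_s=1-(1-p)^\ell,\qquad
A_w=\bar A+c\left(\frac\xi\epsilon+\zeta-\bar a\right),\qquad
c=\frac{\ell p(1-p)^{\ell-1}}{P_s}.
\label{eq:repeat}
\end{equation}
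The factor $c$ depends only on $|\epsilon|$ and lies in $[1-P_s,1]$. If
$P_s\to0$, then $c\to1$ and $P_s=[1+o(1)]\ell|\epsilon|^2$.

Suppose that $w'=w_n-\bar A$ satisfies $|w'|/\sqrt n\to\infty$. To obtain
$A_w=w_n$ we must solve $\xi/\epsilon=w'/c-\zeta+\bar a$. Put
$|\epsilon|=t|\xi|/|w'|$ with $t\in[1/2,2]$. Uniformly on this interval,
$P_s\le\ell|\epsilon|^2\to0$. The equation for the moduli is
$1/t=|1/c-(\zeta-\bar a)/w'|$, whose right side is continuous in $t$ and tends
uniformly to $1$. For large $n$ it has a solution $t=1+o(1)$, and we then
choose the phase of $\epsilon$ to match. This gives
\begin{equation}
P_n(w_n)\ge[1-o(1)]\frac{\ell|\xi|^2}{|w'|^2}
\ge[1-o(1)]\frac{nv'}{|w_n-\bar A|^2}.
\end{equation}
Since $v'<v$ was arbitrary, Eq.~\eqref{eq:main} follows. The case $w_n=nz$
gives the lower bound in Eq.~\eqref{eq:mild}. If $P_s\to0$ is prescribed, it
fixes $|\epsilon|$, and making $\xi/\epsilon$ imaginary gives
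$|\im A_w|\ge[1-o(1)]\sqrt{nv'/P_s}$. This completes the proof of
Eq.~\eqref{eq:scaling}.

\section{Quantum Fisher information}\label{app:fisher}

\subsection{General Discussion}

The quantum Fisher information at $g=0$ is the largest classical Fisher
information of a measurement, with outcomes of zero probability omitted
\cite{BC}. A filter followed by a measurement is described by operators
$M_j\ge0$ on $S$ with $\sum_jM_j=M$. The outcome probabilities and their
derivatives are
\begin{equation}
p_j=\bra\Psi M_j\ket\Psi,\qquad
\dot p_j=2\im\bra\Psi M_j\ket\Xi
=2\bra\Psi M_jY\ket\Psi+2\im\bra\Psi M_j\ket\Delta ,
\end{equation}
where $Y=\im H$ commutes with $M_j$. The Fisher information $I$ of the
conditional distribution satisfies
$P_sI=\sum_j\dot p_j^2/p_j-\dot P_s^2/P_s$. By Cauchy--Schwarz,
$\bra\Psi M_jY\ket\Psi^2\le p_j\bra\Psi M_jY^2\ket\Psi$ and
$|\bra\Psi M_j\ket\Delta|^2\le p_j\bra\Delta M_j\ket\Delta$. The triangle
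inequality then gives
\begin{equation}
\sqrt{P_sI}\le\Big(\sum_j\frac{\dot p_j^2}{p_j}\Big)^{1/2}
\le2\|\Delta\|+2\sqrt{P_s\tr\tau Y^2}.
\label{eq:minkowski}
\end{equation}
The bound thus holds even if the information $\dot P_s^2/P_s$ in the success
rate is counted.

In class I we take $h$ Hermitian, so $Y=0$ and
$I_n(P)\le4(nb+\sqrt n\|D_h\|)^2$. For $b=0$, Eq.~\eqref{eq:mgf} with
$y=\pm\im h$ shows that the event $Y^2>r$ has probability at most
$2e^{-r/(2ns^2)}$ in the state $\omega$. Since $P_s\tau\le\omega$ and
$P_s\le P$,
\begin{equation}
P_s\tr\tau Y^2\le\int_0^\infty\min\left(P,\,2e^{-r/(2ns^2)}\right)dr
=2ns^2P\ln\frac{2e}P .
\end{equation}
(For $s=0$ the left side vanishes.) This proves Eq.~\eqref{eq:fisherbound}.

For the lower bound in classes I and II, fix $|\epsilon|$ in
Appendix~\ref{app:post} so that $P_s=P$. Toss a fair coin to choose between
$\xi/\epsilon=\pm i|\xi/\epsilon|$, and keep only the coin when the
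postselection succeeds. The two choices have the same success probability at
$g=0$, with logarithmic derivatives $2\im A_w^\pm$. The Fisher information of
the postselected coin is the variance of these derivatives. Hence
\begin{equation}
P_sI=P\,(\im A_w^+-\im A_w^-)^2=4Pc^2\,|\xi/\epsilon|^2
=[1+o(1)]\,4\ell|\xi|^2 ,
\end{equation}
where $\ell=c=1$ in class I. Letting $v'\to v$ in class II, we obtain
$I_n(P)=[1+o(1)]4\Omega_n$ in both classes. In class III,
Eq.~\eqref{eq:fisherbound} gives $I_n(P)=o(n)$. Together with the known
asymptotics of $I_n(1)$, this proves Eq.~\eqref{eq:fraction}.

The class II protocol does not require $g$ to be exactly zero. The success
probability of a block has first derivative of order $\sqrt p$, and its second
derivative is bounded by a constant depending only on the channel and $m$. The
result is therefore unchanged to leading order for $g=o(\sqrt p)$. This is the
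usual linear response condition $|g\im A_w|\ll1$.

The factor $P\ln(1/P)$ in Eq.~\eqref{eq:fisherbound} cannot be improved in
class III. Let $Z$ be a standard normal variable, define $t_P$ by
$\Pr(|Z|>t_P)=P$, and put $G(P)=\mathbb E[Z^2\,1_{|Z|>t_P}]$. Then
$G(P)\sim2P\ln(1/P)$ as $P\to0$. For $b=0$ and fixed $P$,
\begin{equation}
\liminf_{n\to\infty}\frac{I_n(P)}n\ge4v_{\rm H}\,G(P).
\label{eq:clt}
\end{equation}
To see this, take a block protocol and measurement whose Fisher information
per use is arbitrarily close to $4v_{\rm H}$ \cite{ZJ}. Repeat it
independently, and keep the record when the total score exceeds $t>t_P$
standard deviations in modulus. The retained information is $P_s$ times the
conditional variance of the score. The central limit theorem, with convergence
of second moments, gives Eq.~\eqref{eq:clt} on letting $t\downarrow t_P$.

\subsection{Examples}

In the examples $W=V\sigma_z$, so the components of $D_h$ are
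$D_i=K_i\sigma_z-\sum_jh_{ij}K_j$. With only $\sigma_x$ errors, the products
$K_i^\dagger K_j$ lie in the span of $1$ and $\sigma_x$, so $b=1$.
Depolarizing noise has full Kraus rank and is in class III. The remaining
entries of Table~\ref{tab:examples} follow.

\subsubsection{Amplitude damping}

Let $K_0=\ket0\bra0+\sqrt\eta\,\ket1\bra1$ and $K_1=\sqrt{1-\eta}\,\ket0\bra1$,
with $0<\eta<1$. The only admissible matrix is
$h=\operatorname{diag}[1,-(1+\eta)/(1-\eta)]$. It gives
$D_0=-2\sqrt\eta\,\ket1\bra1$ and $D_1=2\eta K_1/(1-\eta)$. Therefore
\begin{equation}
v=v_{\rm H}=\frac{4\eta}{1-\eta}.
\end{equation}
For a single ancilla, $\|\Delta\|\le\|D_h\|$ holds for every $h$, admissible
or not. The choice $h=\operatorname{diag}[(1-\sqrt\eta)/(1+\sqrt\eta),-1]$
gives $\|D_h\|^2=4\eta/(1+\sqrt\eta)^2$. By Eq.~\eqref{eq:finite}, $n$
independent attempts at a large weak value $w$ succeed with total probability
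at most $[1+o(1)]\,4n\eta/[(1+\sqrt\eta)^2|w|^2]$. Comparison with
Eq.~\eqref{eq:main} gives the gain quoted in the main text.

\subsubsection{Erasure}

Let $K_0=\sqrt\eta\,1$, $K_1=\sqrt{1-\eta}\,\ket e\bra0$ and
$K_2=\sqrt{1-\eta}\,\ket e\bra1$, where $\ket e$ is orthogonal to the qubit.
The entries $h_{0j}$ and $h_{j0}$ with $j\ne0$ do not enter the constraint.
They only add positive terms to $D_h^\dagger D_h$, so we set them to zero. The
constraint fixes the remaining $2\times2$ block to be
$(\sigma_z-\eta h_{00})/(1-\eta)$, and then
\begin{equation}
D_h^\dagger D_h=\frac\eta{1-\eta}(\sigma_z-h_{00})^\dagger(\sigma_z-h_{00}).
\end{equation}
The norm is smallest at $h_{00}=0$, where $h$ is Hermitian. Thus
$v=v_{\rm H}=\eta/(1-\eta)$, although this channel is not extreme.

\subsubsection{Two Pauli errors}

Let $K_0=\sqrt{1-p_x-p_y}\,1$, $K_1=\sqrt{p_x}\,\sigma_x$ and
$K_2=\sqrt{p_y}\,\sigma_y$, all nonzero. The $\sigma_z$ component of the
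constraint requires $h_{12}=-it/\sqrt{p_xp_y}$ and
$h_{21}=i(1-t)/\sqrt{p_xp_y}$ for some complex $t$. Setting the other entries
to zero is admissible and gives
\begin{equation}
D_h^\dagger D_h=\left(\frac{|t|^2}{p_x}+\frac{|1-t|^2}{p_y}-1\right)1 .
\end{equation}
Those other entries cannot help. They add orthogonal Pauli components to the
$D_i$ and so increase $\frac12\tr D_h^\dagger D_h$, which is a lower bound on
$\|D_h\|^2$. The unrestricted minimum is at $t=p_x/(p_x+p_y)$, whereas a
Hermitian $h$ requires $\re t=1/2$. Hence
\begin{equation}
v=\frac1{p_x+p_y}-1,\qquad
\frac v{v_{\rm H}}=\frac{(p_x+p_y)^{-1}-1}{(4p_x)^{-1}+(4p_y)^{-1}-1}.
\label{eq:pauli}
\end{equation}
This fraction takes every value in $(0,1]$, and it equals one only for
$p_x=p_y$.

\subsubsection{Dephasing}

Let $K_0=\sqrt{1-q}\,1$ and $K_1=\sqrt q\,\sigma_z$, with $0<q<1/2$. Then
$W=hV$ with
\begin{equation}
h=\begin{pmatrix}0&\sqrt{(1-q)/q}\\ \sqrt{q/(1-q)}&0\end{pmatrix}
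=\sqrt{1+s^2}\,\sigma_x+is\,\sigma_y,\qquad
s=\frac{1-2q}{2\sqrt{q(1-q)}} .
\end{equation}
By Eq.~\eqref{eq:range}, the attainable weak values fill the ellipse with foci
$\pm n$ and semiaxes $n\sqrt{1+s^2}$ and $ns$. The calculation of the previous
example, applied to $h_{01}$ and $h_{10}$, gives
$v_{\rm H}=1/(4q)+1/[4(1-q)]-1=s^2$.

Here the whole trade-off can be found. Since $(\im h)^2=s^2$ and
$V^\dagger(\im h)V=0$, we have $V^\dagger e^{t\im h}V=\cosh(ts)$. In every
protocol, $Y$ is therefore distributed in $\omega$ as a sum of $n$ independent
fair steps $\pm s$. This reflects the classical simulability of the dephasing
channel \cite{DKG}. Using $P_s\tau\le\omega$ and the central limit theorem,
\begin{equation}
P_s\tr\tau Y^2\le ns^2t_P^2P+\tr\omega\,(Y^2-ns^2t_P^2)_+
=ns^2[G(P)+o(1)] .
\end{equation}
Equation~\eqref{eq:minkowski} with $\Delta=0$ now matches Eq.~\eqref{eq:clt}.
For every fixed $0<P<1$,
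\begin{equation}
\lim_{n\to\infty}\frac{I_n(P)}n=\frac{(1-2q)^2}{q(1-q)}\,G(P).
\end{equation}

\end{widetext}

\end{document}
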